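\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\cube}{\{0,1\}^n}
\newcommand{\NN}{\operatorname{NN}}
\newcommand{\kNN}{k\text{-}\operatorname{NN}}
\newcommand{\calP}{\mathcal P}
\newcommand{\calN}{\mathcal N}
\newcommand{\calR}{\mathcal R}
\newcommand{\E}{\mathbb E}
\newcommand{\T}{\mathbb T}
\newcommand{\e}{\mathrm e}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon_n}

\title{The Asymptotic Number of Prototypes in\\
Nearest-Neighbour Representations of Boolean Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine asymptotically how many real prototypes are needed to represent a
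Boolean function of $n$ variables by the $k$-nearest-neighbour rule. For every
$k\geq1$, the answer for the hardest function and for almost all functions is
$(1+o(1))\max\{k,\,2^n/(n\log_2(kn))\}$, with an error term uniform in $k$.

For the ordinary nearest-neighbour rule this gives
$(1+o(1))2^n/(n\log_2n)$, where the previous bounds were $2^{n-1}/n^2$ and
$(4+o(1))2^n/n$. If $k$ may be chosen freely, the answer is
$(1+o(1))2^n/n^2$.

The lower bound is a count based on Chow parameters. The upper bounds let one
prototype serve about $n$ parts of the truth table that carry the same
pattern. These parts lie along a chain in a grid when $k$ is small, and on a
hyperplane when $k$ is large.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:introduction}

A nearest-neighbour representation stores a Boolean function as a set of
labelled points of $\mathbb R^n$, called prototypes. The value at a point of
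the cube is recovered from the label of the closest prototype or, more
generally, from a vote among the $k$ closest. We write $\NN(f)$ and $\kNN(f)$
for the least numbers of prototypes that represent $f$ under these rules.
This paper finds the largest and the typical values of these quantities, up to
a factor $1+o(1)$.

Hajnal, Liu, and Tur\'an \cite{HLT22} proved that
$\NN(f)\leq(1+o(1))2^{n+2}/n$ for every $f$, and that almost every $f$ has
$\kNN(f)>2^{n/2}/n$ for all $k$. They asked for the gap to be narrowed.
Anthony \cite[Theorem~3.5]{Ant26} used Warren's bound on sign patterns to
raise the lower bound to $2^{n-1}/n^2$, again for all $k$ at once. The
remaining factor of order $n$ is the first open problem of that paper. We know
of no better bounds in either direction.

We close the gap for every $k$. Put
\[
 \Phi(n,k)=\frac{2^n}{n\log_2(kn)},\qquad
 \eps=\frac{\log_2\log_2n}{\log_2n}.
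\]
Theorems~\ref{thm:lower} and~\ref{thm:upper} show that, for an absolute
constant $C$ and all sufficiently large $n$,
\[
 (1-4\eps)\max\{k,\Phi(n,k)\}\ \leq\ \kNN(f)\ \leq\
 (1+C\eps)\max\{k,\Phi(n,k)\}.
\]
The upper bound holds for every $f$ and every $k$. The lower bound holds for
almost every $f$, simultaneously for every $k$. In particular, both for the
hardest function and for almost all functions,
\[
 \NN(f)\sim\frac{2^n}{n\log_2n},
 \qquad
 \min_k\kNN(f)\sim\frac{2^n}{n^2}.
\]
The second formula shows that the simultaneous bound of \cite{Ant26} can be
improved by a factor of two, and by no larger constant factor.

The formula says that each coordinate of a prototype carries $\log_2(kn)$
bits. For the lower bound, we record how many cube points each prototype
votes on, together with the sum of those points. These data determine the
function. The argument is the one by which Chow \cite{Chow61} characterised
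threshold functions, and it is related to the description of the vertices of
partition polytopes \cite{HOR97}.

Most of the work is in the upper bound. As in Lupanov's method of circuit
synthesis \cite{Lup58}, we cut the truth table into short blocks and share
work between blocks with the same pattern. Here a block has about
$\log_2(kn)$ entries, and one prototype must serve $(1-o(1))n$ blocks without
disturbing the others. For small $k$ we place the blocks on a grid and let
each prototype follow a monotone chain. The chains are faces of a variant of
the staircase triangulation of a product of simplices \cite{DRS10}. In a
related spirit, Castillo and Ferroni \cite{CF26} recently used permutohedra to
construct $0/1$-polytopes with almost factorially many facets; we do not need
their theorem. For large $k$ we use hyperplanes through nearly $n$ cube
points. This relies on a theorem of Odlyzko \cite{Odl88}, which Zuev
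\cite{Zue89} used to count threshold functions.

Throughout we compare order statistics of two lists of affine functions. This
model, and the idea of passing from it to prototypes by means of an extra
coordinate, are due to DiCicco, Podolskii, and Reichman \cite{DPR25},
extending the max-plus model of Hansen and Podolskii \cite{HP15}. The use of
Hamming balls comes from \cite{HLT22}.

Section~\ref{sec:definitions} sets up the affine model and
Section~\ref{sec:counting} proves the lower bound. Section~\ref{sec:chains}
develops the chains. Sections~\ref{sec:one}, \ref{sec:moderate},
and~\ref{sec:large} treat $k=1$, moderate $k$, and large $k$, and
Section~\ref{sec:formula} combines them. Section~\ref{sec:open} lists some
open problems.

\section{Definitions, notation, and affine representations}
\label{sec:definitions}

We keep the conventions of \cite{HLT22,Ant26}. Let $P$ and $N$ be disjoint
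finite subsets of $\mathbb R^n$, whose members are the positive and negative
prototypes. They represent $f:\cube\to\{0,1\}$ with $k=1$ if, for each $x$,
all prototypes closest to $x$ lie in $P$ when $f(x)=1$ and in $N$ when
$f(x)=0$. For $k\geq2$, some $k$ prototypes must be strictly closer to $x$
than all the others, and at least half of these must lie in $P$ exactly when
$f(x)=1$. The least possible value of $|P|+|N|$ is $\kNN(f)$, and $\NN(f)$ is
the case $k=1$. Clearly $\kNN(f)\geq k$.

We assume throughout that $n$ is sufficiently large. Implicit constants are
absolute. We write $[m]=\{1,\ldots,m\}$, use $d_H$ for Hamming distance and
$\oplus$ for bitwise addition modulo two, and let $\lambda$ be the power of
two with
\[
 \log_2n\leq\lambda<2\log_2n.
\]

\subsection{Affine representations}

A \emph{domain} is a subset of a Boolean cube of any dimension. The simplex
$\Delta_m$ is the domain consisting of the $m$ unit vectors of $\mathbb R^m$,
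indexed in any convenient way. Every real function on $\Delta_m$ is affine.
For $m$ a power of two, $I_m$ is the cube of dimension $\log_2m$, with its
points numbered $0,\ldots,m-1$ in binary. This numbering is affine. A
\emph{spike} at a point $x$ of a domain is a large positive multiple of the
affine function $1/2-d_H(\cdot,x)$.

An \emph{affine representation of rank $(a,a')$} of $f:X\to\{0,1\}$ consists of
lists $\calP$ and $\calN$ of affine functions, with $|\calP|\geq a$ and
$|\calN|\geq a'$, having the following property. At each $x\in X$, the $a$th
largest value in $\calP$ is greater than the $a'$th largest value in $\calN$
if $f(x)=1$, and is smaller if $f(x)=0$. The \emph{size} is
$|\calP|+|\calN|$. Members of $\calP$ have label $1$, and members of $\calN$
have label $0$.

Appending a very large constant to a list raises the corresponding entry of
the rank by one. Appending a very negative constant changes nothing.
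Interchanging the lists represents $1-f$. Every $f$ on a domain $X$ has a
representation of any given rank $(a,a')$ with
\begin{equation}\label{eq:trivial}
 |\calP|\leq a+|X|,\qquad |\calN|=a'.
\end{equation}
Indeed, let $\calN$ consist of zero functions, and let $\calP$ consist of
$a-1$ copies of the constant $1$, the constant $-1$, and a spike at each point
of $f^{-1}(1)$.

We say that $X$ \emph{embeds} in $X'$ if some affine map sends $X$ injectively
into $X'$. To represent a function on $X$, it then suffices to extend it by
zeros to $X'$, represent the extension, and compose with the map.

A partition of $X$ into sets $X_i$ is a \emph{power partition} if there are
affine functions $\psi_i$ such that $\psi_i>\psi_j$ on $X_i$ whenever
$j\neq i$. The following way of combining cells is standard; see, for example,
\cite{Red26}.

\begin{lemma}[Gluing]\label{lem:glue}
Suppose that the restrictions of $f$ to the parts of a power partition have
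representations $(\calP_i,\calN_i)$ of the same rank. Then $f$ has a
representation of that rank with $|\calP|=\sum_i|\calP_i|$ and
$|\calN|=\sum_i|\calN_i|$.
\end{lemma}

\begin{proof}
Add $B\psi_i$ to every function belonging to $X_i$. If $B$ is large, then on
$X_i$ these functions exceed all the others.
\end{proof}

The lemma may be applied repeatedly, and a product of power partitions is a
power partition. We use four examples.
\begin{enumerate}
 \item Any partition of an affinely independent set.
 \item The partition into subcubes obtained by fixing a set of coordinates.
 \item The partition of $\{0,1\}^{Q-1}$, for $Q$ a power of two, into the
 radius-one balls about the words of a Hamming code. Each ball has $Q$
 affinely independent points, so it embeds onto $\Delta_Q$.
 \item The partition into slabs according to the interval containing the value
 of an affine function $\phi$.
\end{enumerate}
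In the second and third, $\psi_i$ is minus the Hamming distance to the subcube
or codeword. In the fourth, choose cut points $t_1<t_2<\cdots$ that are not
values of $\phi$, and put $\psi_i=\sum_{j\leq i}(\phi-t_j)$.

\subsection{From affine functions to prototypes}

\begin{lemma}\label{lem:prototypes}
Let $1\leq t<n$. Suppose that the $2^t$ restrictions of $f$ obtained by fixing
the first $t$ coordinates have representations of rank $(K,K)$, of total size
$m$. Then, for every $m_0\geq0$,
\[
 \kNN(f)\leq m+m_0\qquad\text{for }k=2K-1+m_0.
\]
If all $2^{t+1}$ lists have the same length $h$, this bound also holds for
$k=2K-1+2hj+m_0$, whenever $0\leq j<2^t$.
\end{lemma}

\begin{proof}
Take $j=0$ for the first assertion. Perturb the constant terms so that the
functions in each representation take distinct values at every point. Then
$f(x)=1$ exactly when at least $K$ of the $2K-1$ largest values at $x$ have
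label $1$.

After a similarity we may take the cube to be $\{\pm1\}^n$. Write
$x=(u,x')$ with $u\in\{\pm1\}^t$. Choose signs in $w_i=\pm2^{i+1}$,
$i\in[t]$, so that exactly $j$ of the $2^t$ distinct sums $\sum_i\pm w_i$
exceed $\sum_iw_i$. Put $c_u=(w_1u_1,\ldots,w_tu_t,0,\ldots,0)$. Then
\[
 \|x-c_{u'}\|^2=n+\|w\|^2-2\sum_iw_iu_iu'_i>n=\|x\|^2.
\]
Thus these distances are distinct, exactly $j$ centres are closer to $x$ than
$c_u$, and the origin is closer than every centre.

Let $\beta(x')=\beta_0+\langle\beta_1,x'\rangle$ belong to the representation
on the face $u$. Choose $\zeta\in\mathbb R^t$ with
$\sum_i\zeta_i(1-w_i)u_i=\beta_0$, and place a prototype with the label of
$\beta$ at $c_u+\delta(\zeta,\beta_1)$. Its squared distance from $(u,x')$ is
\[
 \|x-c_u\|^2-2\delta\beta(x')+O(\delta^2),
\]
where the last constant depends on the fixed representations. Also place
$\lfloor m_0/2\rfloor$ positive and $\lceil m_0/2\rceil$ negative prototypes at
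distinct points near the origin.

For small $\delta>0$, the $k$ prototypes closest to $x$ are those near the
origin, $j$ complete clusters, and those corresponding to the $2K-1$ largest
values at $x'$. They are strictly closer than the rest. Count positive votes
minus negative votes. The first two groups contribute $0$ or $-1$. The last
contributes at least $1$ if $f(x)=1$, and at most $-1$ otherwise. Hence the
vote is correct.
\end{proof}

\section{The counting bound}
\label{sec:counting}

\begin{lemma}\label{lem:chow}
For $k,m\geq1$, the number of Boolean functions on $\cube$ with
$\kNN(f)\leq m$ is at most $(2\e)^m(1+k2^n/m)^{(n+1)m}$.
\end{lemma}

\begin{proof}
By adding distant prototypes, we may suppose that there are exactly $m$, say
$p_1,\ldots,p_m$. For each $x$, let $J(x)\subseteq[m]$ index a set of $k$
closest prototypes, and put $C_i=\{x:i\in J(x)\}$. Record the label of each
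$p_i$, the number $|C_i|$, and the vector $\sum_{x\in C_i}x$.

Suppose that a second representation, with sets $J'(x)$, has the same record.
The function $\beta_i(x)=\|x-p_i\|^2-\|x\|^2$ is affine, so its sum over $C_i$
is determined by the record. Hence
\[
 \sum_x\sum_{i\in J(x)}\beta_i(x)=\sum_x\sum_{i\in J'(x)}\beta_i(x).
\]
For each $x$, the inner sum on the left is the least possible. Equality
therefore holds for each $x$, and $J'(x)$ also indexes $k$ closest prototypes
in the first representation. By the conventions on ties, it votes in the same
way as $J(x)$. So the record determines the function.

There are $2^m$ labellings. Since $\sum_i|C_i|=k2^n$, the sizes can be chosen
in at most $\binom{k2^n+m}{m}\leq\e^m(1+k2^n/m)^m$ ways. Given the sizes, the
number of choices for the vectors is at most
$\prod_i(1+|C_i|)^n\leq(1+k2^n/m)^{nm}$, by the arithmetic--geometric mean
inequality.
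\end{proof}

\begin{theorem}[Almost-all lower bound]\label{thm:lower}
All but a proportion $2^{n-\eps2^n}$ of the Boolean functions on $\cube$
satisfy, simultaneously for every $k\geq1$,
\[
 \kNN(f)\geq(1-4\eps)\max\{k,\Phi(n,k)\}.
\]
\end{theorem}

\begin{proof}
Since $\kNN(f)\geq k$, we need only consider $k\leq2^n$. Put
$m=\lfloor(1-4\eps)\Phi(n,k)\rfloor$. Then
\[
 \log_2(1+k2^n/m)\leq\log_2\bigl(2kn\log_2(kn)\bigr)
 \leq(1+2\eps)\log_2(kn).
\]
The binary logarithm of the bound in Lemma~\ref{lem:chow} is thus at most
$(1+3\eps)nm\log_2(kn)\leq(1-\eps)2^n$. Sum over $k$ and divide by $2^{2^n}$.
\end{proof}

\section{Chains in a grid}
\label{sec:chains}

In this section we construct a domain on which one affine function can single
out a chain of nearly $n$ points. We then show that a sparse random set can be
partitioned into such chains with almost no waste.

\subsection{The grid and its short chains}

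Put
\[
 \ell=\lambda^3,\quad q=\lambda^8,\quad
 s=\lfloor(1-1/\lambda)n/q\rfloor,\quad d=10\lambda,\quad
 M=2^{4\lambda},\quad p_0=\ell^2/s,
\]
and let $q'$ be the least power of two with $q'\geq6n/\ell$. Note that
$M\geq n^4$ and $\lambda^{14}/n\leq p_0\leq2\lambda^{14}/n$. Our grid is
\[
 \Gamma=\{0,\ldots,M-1\}^{s+d}.
\]
Coordinate $j$ has \emph{period} $q_j=q$ for $j\leq s$, and $q_j=q'$ for
$j>s$. We make $\Gamma$ a domain by encoding $y_j$ as the pair
$(y_j\bmod q_j,\lfloor y_j/q_j\rfloor)\in\Delta_{q_j}\times I_{M/q_j}$. Then
$y_j$ is affine, and so is every function of $y_j\bmod q_j$. By the Hamming
partition, a cube of dimension at most
\begin{equation}\label{eq:dimension}
 s(q+4\lambda)+d(q'+4\lambda)\leq n-\frac n{2\lambda}
\end{equation}
has a power partition whose parts embed onto $\Gamma$.

A \emph{short chain} is a non-empty subset of $\Gamma$ that is totally ordered
coordinatewise, and on which the values of $y_j$ differ by less than $q_j$ for
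each $j$.

\begin{lemma}\label{lem:faces}
There is a function $\omega:\Gamma\to\mathbb R$ such that, for every short
chain $C$, some affine $\omega_C$ satisfies $\omega_C\leq\omega$ on $\Gamma$,
with equality exactly on $C$. Moreover, every real function on $C$ extends to
an affine function on $\Gamma$.
\end{lemma}

\begin{proof}
Write $|y|=\sum_jy_j$. We take $\omega(y)=\Lambda\sum_jy_j^2-|y|^2$, with
$\Lambda$ large. Let $c$ be the least element of $C$, and let $W$ be the
integer box $\prod_j\{c_j,\ldots,c_j+q_j-1\}$. For $y\in\Gamma$, write
$y_j=\bar y_j+q_jw_j$ with $\bar y\in W$. Every function of $\bar y_j$ is
affine, and so is $w_j$. We have
\[
 y_j^2-\bar y_j^{\,2}-q_j(2c_j+q_j-1)w_j
 =q_jw_j\bigl(2(\bar y_j-c_j)-(q_j-1)+q_jw_j\bigr).
\]
This is zero if $w_j=0$ and positive otherwise. So there is an affine $g_1$
such that $\sum_jy_j^2-g_1(y)$ vanishes on $W$ and is positive elsewhere.

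Extend $C$ to a maximal chain $c=c^0<c^1<\cdots<c^m$ of $W$. If step $t$
increases coordinate $j$, put $\chi_t(y)=\ind[\bar y_j\geq c^t_j]$. These
functions are affine, and $\chi_t(c^i)=\ind[t\leq i]$. Together with the
constants, they therefore span all functions on the maximal chain. This proves
the second assertion.

For $y\in W$, exactly $i=|y|-|c|$ of the $\chi_t(y)$ equal one. Hence
\[
 g_2(y):=|c|^2+\sum_{t=1}^m(2|c|+2t-1)\chi_t(y)
 \geq|c|^2+\sum_{t=1}^i(2|c|+2t-1)=|y|^2,
\]
with equality exactly when $y=c^i$. Choose an affine $g_3$, with $|g_3|<1$ on
$\Gamma$, that vanishes on $C$ and is positive on the rest of the maximal
chain. Put $\omega_C=\Lambda g_1-g_2-g_3$. On $W$ we have
$\omega-\omega_C=(g_2-|y|^2)+g_3$. The bracket is a non-negative integer, so
the difference is zero on $C$ and positive elsewhere in $W$. Off $W$ it is
positive for large $\Lambda$. One $\Lambda$ serves for all of the finitely
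many chains.
\end{proof}

Let $F$ be a domain and $f:\Gamma\times F\to\{0,1\}$. Suppose that each
$f(y,\cdot)$ is given an affine representation of the same rank. A
\emph{bundle} consists of a short chain $C$ and, for each $y\in C$, one member
of the representation at $y$. These members must have the same label and
differ only by constants.

\begin{lemma}[Sharing]\label{lem:share}
If the members of all these representations can be partitioned into $m$
bundles, then $f$ has a representation of the same rank and of size $m$.
\end{lemma}

\begin{proof}
Write the members of a bundle as $\beta+\delta(y)$, $y\in C$, and extend
$\delta$ to an affine function on $\Gamma$. Replace the bundle by the single
function $B\omega_C(y)+\delta(y)+\beta(z)$ on $\Gamma\times F$. Fix $y$, and
subtract $B\omega(y)$ from all values. The bundles through $y$ reproduce the
representation at $y$, and all other values tend to $-\infty$ as
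$B\to\infty$.
\end{proof}

\subsection{Partitioning a random set}

\begin{lemma}\label{lem:cover}
Let $A\subseteq\Gamma$ contain each point independently, with probability at
most $p$. The least number of short chains that partition $A$ has expectation
at most
\[
 \bigl(1+O(1/\lambda)\bigr)\max\{p,p_0\}\frac{|\Gamma|}{n}.
\]
\end{lemma}

\begin{proof}
A non-empty subset of a short chain is a short chain, so we may assume that
every point has probability exactly $p$, with $p_0\leq p\leq1$. We first find
paths in the first $s$ coordinates, and then use the last $d$ coordinates to
link them.

\medskip\noindent
\emph{Step 1: paths.} Let $\T=\mathbb Z_M^s$, and let $A_0$ contain each point
of $\T$ independently with probability $p$. Draw an arc from $y$ to $y'$ when
both lie in $A_0$ and $y'$ is obtained by adding one to a coordinate of $y$.
The in-degree and out-degree of a point of $A_0$ are binomial with mean
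$D=ps\geq\ell^2$. Each exceeds $D$ by at most $\sqrt D/2$ in expectation.
Delete arcs until all these degrees are at most $\lceil D\rceil$. The expected
number remaining is at least $p|\T|(D-\sqrt D)$.

By K\"onig's edge-colouring theorem, the remaining arcs split into
$\lceil D\rceil$ classes, each with all in-degrees and out-degrees at most one.
Keep the largest class. Sort its arcs by the coordinate sum of the tail modulo
$\ell$, which divides $M$, and delete the least popular residue. What remains
is a partition of $A_0$ into directed paths with at most $\ell$ points. The
expected number of arcs in these paths is at least
\[
 p|\T|\,\frac{D-\sqrt D}{D+1}\Bigl(1-\frac1\ell\Bigr)
 \geq p|\T|\Bigl(1-\frac3\ell\Bigr).
\]
So the expected number of paths is at most $3p|\T|/\ell$.

Conjugate this procedure by a uniformly random element of the group generated
by translations and coordinate permutations of $\T$. The law of the partition
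is then invariant under that group. Every point is the start of a path with
the same probability $\theta$, and is the end of a path with probability
$\theta$, where
\[
 p/\ell\leq\theta\leq3p/\ell.
\]
Given that a path starts at $y$, its expected number of points is $p/\theta$.
By symmetry, its expected number of steps in any one direction is at most
$p/(\theta s)$.

\medskip\noindent
\emph{Step 2: links.} Put $T=\lfloor(1-1/\lambda)qs\theta/p\rfloor$. Then
\begin{equation}\label{eq:T}
 T\ell\leq3n,\qquad Tp/\theta=(1-O(1/\lambda))n.
\end{equation}
Tile $\{0,\ldots,M-1\}^d$ by the boxes $2u+\{0,1\}^d$. Along each line in the
direction $(1,\ldots,1)$, group the boxes into runs of $T$ consecutive boxes.
The boxes left over at the upper ends form a proportion at most
$2dT/M=O(n^{-3})$. We make the points of $A$ above them into one-point chains,
at negligible expected cost.

Fix a run, and number its boxes $1,\ldots,T$. Above each box lie
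$R=2^d\geq n^{10}$ copies of $\{0,\ldots,M-1\}^s$, which we identify with
$\T$. Apply Step~1 independently in every copy. For each $i<T$ and $y\in\T$,
list the copies above box $i$ in which a path ends at $y$, and the copies above
box $i+1$ in which a path starts at $y$. Use a fixed order on the copies. Link
the corresponding paths, first to first, second to second, and so on, until one
list is exhausted.

The lengths of the two lists are independent $\operatorname{Bin}(R,\theta)$
variables, so their expected absolute difference is at most
$\sqrt{2R\theta}$. Also $\theta\geq1/n$. The expected number of maximal linked
sequences in the run is therefore at most
\[
 |\T|\bigl(R\theta+T\sqrt{2R\theta}\bigr)=(1+O(1/n))R\theta|\T|.
\]

\medskip\noindent
\emph{Step 3: most sequences are short chains.} Call a linked sequence
\emph{good} if the first $s$ coordinates of its first point are less than
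$M-q$, and it takes fewer than $q$ steps in each of these $s$ directions. A
good sequence does not wrap around $\T$. Its last $d$ coordinates are
non-decreasing and vary by less than $2T\leq q'$. So its points form a short
chain.

Condition on a path starting at a given point of a given copy, and follow the
links forward. Suppose that everything above the boxes up to $i$ has been
revealed, and that the current path ends at $y$. The choice of the next copy
depends only on which copies above box $i+1$ have a path starting at $y$. The
copies are independent, so the next path, if there is one, has the law of a
path conditioned to start at $y$.

The number of steps in a given direction is thus a sum of at most $T$ variables
in $[0,\ell]$, each with conditional mean at most $p/(\theta s)$. These bounds
sum to at most $(1-1/\lambda)q$. The usual exponential-moment estimate, with
parameter $1/(\lambda\ell)$, shows that the sum reaches $q$ with probability at
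most
\[
 \exp\Bigl(\frac q\ell\Bigl((\e^{1/\lambda}-1)\Bigl(1-\frac1\lambda\Bigr)
 -\frac1\lambda\Bigr)\Bigr)\leq\e^{-\lambda^3/3}.
\]
At most a proportion $sq/M\leq n^{-3}$ of the points of $\T$ have a coordinate
that is at least $M-q$. The expected number of paths in the run is
$TR\theta|\T|$, so the expected number of maximal sequences that are not good
is at most $2n^{-3}TR\theta|\T|$. Break each of them into its at most $3n$
points. This adds $O(1/n)R\theta|\T|$ chains in expectation.

There are at most $|\Gamma|/(TR|\T|)$ runs. They contribute at most
$(1+O(1/n))\theta|\Gamma|/T$ chains in expectation, and \eqref{eq:T} completes
the proof.
\end{proof}

\section{One nearest neighbour}
\label{sec:one}

To apply Lemma~\ref{lem:cover} to an arbitrary function, we must make the
patterns at different grid points independent and nearly uniform. We represent
each $f(y,\cdot)$ by a decision list, written as a maximum of affine functions
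as in \cite{HP15,DPR25}, and delay the start of each list by a random amount.

\begin{theorem}\label{thm:one}
Every Boolean function $f$ on $\cube$ has an affine representation of rank
$(1,1)$ and size at most $(1+O(\eps))\Phi(n,1)$. Moreover,
\[
 \NN(f)\leq(1+O(\eps))\frac{2^n}{n\log_2n}.
\]
\end{theorem}

\begin{proof}
Let $b$ be the largest integer with $2^{-b}\geq p_0$, so that
$b=(1-O(\eps))\log_2n$. Let $Q$ be the power of two with
$n/(8\lambda)<Q\leq n/(4\lambda)$, and put $w=\lceil Q/b\rceil$ and
$L=\lambda w$. Note that $w2^{-b}\geq\lambda^{12}/8$.

Let $F=I_\lambda\times\Delta_{wb}$. We index its points by pairs $(l,v)$ with
$0\leq l<L$ and $v\in[b]$, where $\lfloor l/w\rfloor$ is the $I_\lambda$
coordinate and $(l\bmod w,v)$ is the simplex coordinate. Thus $l$ is affine,
and so is every function of $(l\bmod w,v)$. By \eqref{eq:dimension}, the cube
has a power partition into $2^n/(|\Gamma|\lambda Q)$ parts that embed in
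$\Gamma\times F$. By Lemma~\ref{lem:glue}, it suffices to represent an arbitrary
$f$ on $\Gamma\times F$ with rank $(1,1)$ and size
$(1+O(1/\lambda))L|\Gamma|/n$.

Put $\rho_{y,l}=(f(y,l,v))_{v\in[b]}$ for $l<L$, and $\rho_{y,L}=0$. Let
$\gamma_l\in\{0,1\}^b$ be masks depending only on $l\bmod w$, and let
$o_y\in\{0,\ldots,w-1\}$ be delays. Both will be chosen below. For
$y\in\Gamma$ and $0\leq l\leq L$, put $i=l+o_y$ and
$u=\rho_{y,l}\oplus\gamma_l$, and define the affine function
\[
 g_{y,l}(l',v)=l-l'+\ind\bigl[(u\oplus\gamma_{l'})_v\equiv i\pmod2\bigr]
 -\tfrac12.
\]
The representation at $y$ consists of the functions $(2L+2)^{-i}g_{y,l}$, with
labels $i\bmod2$. We call $(i,u)$ the \emph{type} of such a function.
Functions of the same type have the same label and differ by constants.

To check the representation, fix $(l',v)$. Since
$1/2\leq|g_{y,l}|\leq L+1/2$, the largest scaled value comes from the least $l$
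with $g_{y,l}(l',v)>0$. The value is negative for $l<l'$ and positive for
$l>l'$. For $l=l'$ it is positive exactly when the label equals $f(y,l',v)$. If
it is not positive, the maximum comes from $l=l'+1$, which has the opposite
label. In both cases the label is correct.

Choose the delays independently and uniformly. For fixed masks, each $y$ then
uses type $(i,u)$ independently, with probability
\[
 \frac1w\,\bigl|\{l:0\leq l\leq L,\ i-w<l\leq i,\
 \rho_{y,l}\oplus\gamma_l=u\}\bigr|.
\]
Call $(y,i,u)$ \emph{exceptional} if this exceeds $(1+1/\lambda)2^{-b}$. The
indices $l$ in the display are distinct modulo $w$. So if the $w$ masks are
independent and uniform, Chernoff's bound shows that a given triple is
exceptional with probability at most $\exp(-w2^{-b}/(3\lambda^2))\leq n^{-5}$.
Fix masks for which at most a proportion $n^{-5}$ of the triples are
exceptional.

There are $(L+w)2^b$ types. For each type, use one-point bundles at the
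exceptional $y$, and apply Lemma~\ref{lem:cover} to the others. The expected
number of bundles is at most
\[
 (L+w)2^b\Bigl((1+O(1/\lambda))\frac{2^{-b}}n+n^{-5}\Bigr)|\Gamma|
 =(1+O(1/\lambda))\frac{L|\Gamma|}n.
\]
Lemma~\ref{lem:share} proves the first assertion. For the second, apply the
first on two opposite facets of the cube and use Lemma~\ref{lem:prototypes}
with $t=K=1$ and $m_0=0$.
\end{proof}

\section{A moderate number of neighbours}
\label{sec:moderate}

With more voters, a prototype can also choose the position along a line at
which its vote changes. The first two subsections set this up in a form that
will be used again in Section~\ref{sec:large}.

\subsection{Ramps}

Let $r,b\geq1$, let $H\geq2$ be a power of two, and put
$E=\Delta_r\times I_H$. Write its points as $(j,c)$, with $j\in[r]$ and
$0\leq c<H$. A \emph{ramp} is a tuple $\tau=(\sigma,\rho,c_1,\ldots,c_r)$,
where $\sigma\in\{\pm1\}$ and $\rho\in\{0,1\}^b$ is its \emph{pattern}. Each
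$c_j$ either lies in $\{0,\ldots,H-1\}$ or is \emph{void}, which means that
$c_j=H$ if $\sigma=1$ and $c_j=-1$ if $\sigma=-1$. There are
$2^{b+1}(H+1)^r$ ramps. Each defines an integer-valued affine function
\[
 \alpha_\tau(j,c)=\sigma(c-c_j),
\]
with $|\alpha_\tau|\leq H$. If $c_j$ is void, then $\alpha_\tau(j,c)<0$ for
all $c$.

Given $\varphi:E\to\{0,1\}^b$, we define a set $\calR(\varphi)$ of ramps. For
each pair $(\sigma,\rho)$ and each $j$, list in increasing order the $c$ with
$(-1)^c=\sigma$ and $\varphi(j,c)=\rho$. Whenever at least one of these $r$
lists has an $i$th entry, form the ramp $(\sigma,\rho,c_1,\ldots,c_r)$ in
which $c_j$ is the $i$th entry of list $j$, or is void if there is no such
entry. Clearly $|\calR(\varphi)|\leq rH$.

\begin{lemma}\label{lem:ramps}
At each $\xi\in E$, exactly $H/2$ of the functions $\alpha_\tau$,
$\tau\in\calR(\varphi)$, are positive. Exactly one is zero, and its ramp has
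pattern $\varphi(\xi)$. If $\varphi$ is uniformly random, then
$\E|\calR(\varphi)|\leq H+\sqrt{2^{b+1}rH}$.
\end{lemma}

\begin{proof}
Let $\xi=(j,c)$. Each element of $\{0,\ldots,H-1\}$ occurs as $c_j$ in exactly
one ramp. The positive values come from the $\lceil c/2\rceil$ even numbers
below $c$ and the $H/2-\lceil c/2\rceil$ odd numbers above it. The zero value
comes from $c$ itself.

For random $\varphi$, each list has binomial length with mean $m=H2^{-b-1}$ and
variance at most $m$. The longest of $r$ lists therefore has expected length at
most $m+\sqrt{rm}$. Sum over $(\sigma,\rho)$.
\end{proof}

\subsection{Reduction to uniformly random patterns}

The next lemma represents an arbitrary function using only the ramps of
uniformly random maps. Put
\[
 S=\lambda^4,\qquad S_0=S-\lambda^3.
\]
The idea is to pad each row of $S_0$ function values to a row of $S$ values
that is exactly balanced, so that a randomly chosen entry is an unbiased bit.

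\begin{lemma}\label{lem:random}
Let $b\leq n$ and $2\leq L\leq n$, and put $F=E\times\Delta_{bS_0L}$. Let $Y$
be a finite set and $f:Y\times F\to\{0,1\}$. There are $LS+S-1$ indices
$\kappa$ with label $1$ and $S-1$ with label $0$, called channels, together
with functions $\psi_{\kappa,\rho}$ on $\Delta_{bS_0L}$ and random maps
$\varphi_{\kappa,y}:E\to\{0,1\}^b$, having the following properties.
\begin{enumerate}
 \item For each $\kappa$, the maps $\varphi_{\kappa,y}$, $y\in Y$, are
 independent and uniformly distributed.
 \item In every outcome, each $f(y,\cdot)$ has a representation of rank
 $(a_0,a_0')$, where $a_0,a_0'\leq2SH$ depend only on $S$ and $H$. For each
 channel $\kappa$, it contains the functions
 \[
  \beta_{\kappa,\tau}=2S\alpha_\tau+\psi_{\kappa,\rho},\qquad
  \tau=(\sigma,\rho,c_1,\ldots,c_r)\in\calR(\varphi_{\kappa,y}),
 \]
 with the label of $\kappa$. Its other members are the constants
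 $0,\ldots,S-1$, with label $0$, and spikes at distinct points of $F$, with
 label $1$.
 \item The total number of spikes, over all $y$, is at most $n^{-10}|Y||F|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Index the simplex by triples $(v,x,l)$ with $v\in[b]$, $0\leq x<S_0$, and
$l\in[L]$. A \emph{row} is the set of $S_0$ points of $Y\times F$ obtained by
fixing $y$, $\xi\in E$, $v$, and $l$. Given a binary mask $\gamma(v,x,l)$, call
a function \emph{balanced} on a row if its sum with $\gamma$ modulo two takes
each value at most $S/2$ times there.

For a uniformly random mask, Hoeffding's inequality shows that a fixed function
is unbalanced on a fixed row with probability at most $2\e^{-\lambda^2/2}$. For
the zero function there are only $bL\leq n^2$ different conditions. So we can
fix a mask for which the zero function is balanced on every row, and $f$ is
balanced on all but a proportion $n^{-10}$ of the rows. Let $f^\circ$ be
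obtained from $f$ by changing it to zero on the exceptional rows. Extend
$f^\circ\oplus\gamma$ to a function $\tilde f$, defined for $0\leq x<S$, with
exactly $S/2$ ones in each extended row.

Choose $z(y,\xi,v)\in\{0,\ldots,S-1\}$ independently and uniformly. Define the
\emph{height} of the point $(y,\xi,v,x,l)$ to be $\eta=x\oplus z(y,\xi,v)$.
Subscripts on $x$, $z$, and $\eta$ will denote binary digits. We use two kinds
of channel.

For $l\in[L]$ and $0\leq h<S$ there is a \emph{main channel} $\kappa$, with
label $1$, given by
\[
 \varphi_{\kappa,y}(\xi)_v=\tilde f\bigl(y,\xi,v,h\oplus z(y,\xi,v),l\bigr),
\]
\[
 \psi_{\kappa,\rho}(v,x,l')=
 \begin{cases}
  h+\bigl(\rho_v\oplus\gamma(v,x,l)\bigr)-\frac12,&l'=l,\\
  -4SH,&l'\neq l.
 \end{cases}
\]
For $0\leq i<\log_2S$ there are $2^i$ identical \emph{height channels} of each
label, given by
\[
 \varphi_{\kappa,y}(\xi)_v=z(y,\xi,v)_i,\qquad
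 \psi_{\kappa,\rho}(v,x,l')=2S(\rho_v\oplus x_i)-S.
\]
Part~1 holds because the $z(y,\xi,v)$ are independent and every extended row is
exactly balanced.

Fix a point $(y,\xi,v,x,l)$, of height $\eta$. A function from a height channel
is at least $S$ or at most $-S$ at this point. By Lemma~\ref{lem:ramps}, a
channel for digit $i$ has $H/2+\eta_i$ values that are at least $S$. So the
height channels of either label supply $(S-1)H/2+\eta$ such values. Put
$a_0'=(S-1)H/2+S$. The $a_0'$th largest value in $\calN$ is then the
$(S-\eta)$th largest of the constants $0,\ldots,S-1$, which is $\eta$.

Now count the values in $\calP$ that exceed $\eta$; none equals $\eta$. Main
channels with a different value of $l$ give only negative values. In the main
channel $(l,h)$, the $H/2$ ramps with $\alpha_\tau>0$ give values above $S$,
and those with $\alpha_\tau<0$ give negative values. The ramp with
$\alpha_\tau=0$ gives $h\pm1/2$. This exceeds $\eta$ if $h>\eta$, and does not
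if $h<\eta$. If $h=\eta$, then $\rho_v=\tilde f(y,\xi,v,x,l)$, so the value
exceeds $\eta$ exactly when $f^\circ=1$. Including the height channels, the
count is
\[
 \frac{SH}2+(S-1-\eta)+f^\circ+\frac{(S-1)H}2+\eta=a_0-1+f^\circ,
 \qquad a_0=\frac{(2S-1)H}2+S.
\]
Finally, add to $\calP$ a spike of value $S$ at each point where $f=1$ and
$f^\circ=0$. The count becomes $a_0-1+f$, which proves Parts~2 and~3.
\end{proof}

\subsection{Sharing ramps along chains}

\begin{proposition}\label{prop:moderate}
For $1\leq K\leq2^{\sqrt n}$, every Boolean function on $\cube$ has an affine
representation of rank $(K,K)$ and size at most $(1+O(\eps))\Phi(n,K)$.
\end{proposition}

\begin{proof}
Raising the rank to $(K,K)$ costs at most $2K$ constants, which is negligible.
If $K<4S$, then $\Phi(n,1)=(1+O(\eps))\Phi(n,K)$ and Theorem~\ref{thm:one}
suffices.

Otherwise take $r=1$. Let $H$ be the largest power of two with $2SH\leq K$,
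and let $b$ be the largest integer with $H2^{-b}\geq\lambda p_0$. Then
$b=(1-O(\eps))\log_2(Kn)\leq2\sqrt n$. Let $Q$ be the least power of two with
$Q\geq n^{3/4}$, and put $L=\lceil Q/(bS_0)\rceil\geq n^{1/5}$. With $F$ as in
Lemma~\ref{lem:random}, the cube has a power partition into
$2^n/(|\Gamma|HQ)$ parts that embed in $\Gamma\times F$. On each part, apply
that lemma with $Y=\Gamma$.

Fix $\kappa$, $\sigma$, and $\rho$. The corresponding functions
$\beta_{\kappa,\tau}$ have the same label and, since $r=1$, differ by
constants. The number $Z_y$ of them used at $y$ is binomial with mean
$m=H2^{-b-1}$, independently for different $y$. Here
$\lambda p_0/2\leq m<\lambda p_0$, and
\[
 \Pr(Z_y\geq1)\leq m,\qquad \Pr(Z_y\geq2)\leq m^2\leq p_0,\qquad
 \E\max\{Z_y-2,0\}\leq\E\binom{Z_y}3\leq m^3.
\]
Apply Lemma~\ref{lem:cover} to $\{y:Z_y\geq1\}$ and to $\{y:Z_y\geq2\}$, and
put any remaining functions in one-point bundles. The expected number of
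bundles is at most
\[
 (1+O(1/\lambda))(m+p_0)\frac{|\Gamma|}n+m^3|\Gamma|
 =(1+O(1/\lambda))\frac{m|\Gamma|}n.
\]
Summing over $(\sigma,\rho)$ gives $(1+O(1/\lambda))H|\Gamma|/n$ bundles for
each of the fewer than $(L+2)S$ channels. The constants need $O(S|\Gamma|/n)$
bundles, by Lemma~\ref{lem:cover} with $p=1$. The spikes need at most
$n^{-10}|\Gamma||F|$.

Some outcome therefore has at most $(1+O(1/\lambda))LSH|\Gamma|/n$ bundles.
Lemmas~\ref{lem:share} and~\ref{lem:glue} give a representation on the cube of
rank $(a_0,a_0')$ and size at most
\[
 (1+O(1/\lambda))\frac{2^nLS}{nQ}=(1+O(1/\lambda))\frac{2^n}{nb}.
 \qedhere
\]
\end{proof}

\section{A large number of neighbours}
\label{sec:large}

When $\log_2k$ is comparable with $n$, the line $I_H$ of the preceding
construction would occupy too many coordinates. We keep $H$ small and replace
chains by hyperplanes. A hyperplane also contributes votes at all the points on
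its positive side, so we first show how to cancel unwanted votes.

\subsection{Cancelling an integer-valued function}

\begin{lemma}\label{lem:cancel}
Let $X$ be a non-empty subset of a cube of dimension at most $n$. Let
$V:X\to\mathbb Z$, and put $\|V\|=(\sum_yV(y)^2)^{1/2}$. There are
$J=O(n^3(|X|+\|V\|))$ affine functions, none vanishing anywhere on $X$, such
that the sum of $V(y)$ and the number of them that are positive at $y$ is a
constant in $[0,J]$.
\end{lemma}

\begin{proof}
It suffices to write $V$ as a sum of $J$ signed indicators of half-spaces. We
then use the half-space for each negative term and its complement for each
positive term.

Order $X$ by binary value. An \emph{atom} is a function $\pm\ind_I\chi_U$,
where $I$ is an interval of $X$ and $\chi_U(y)=(-1)^{\sum_{i\in U}y_i}$. An
interval is the intersection of $X$ with a disjoint union of at most $2n$
subcubes. For a subcube $B$,
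\[
 \ind_B\chi_U=\sum_{t=0}^n(-1)^t\,
 \ind\Bigl[(n+1)d_H(y,B)+\sum_{i\in U}y_i=t\Bigr].
\]
Each indicator on the right is a difference of two half-space indicators.
Hence an atom is a sum of $O(n^2)$ signed indicators.

We subtract atoms from $V$ greedily. Put $m=|X|$, and let $D$ be the current
value of $\|V\|^2$. If $D\geq2m$, put $t=\min\{m,\lfloor D/(2m)\rfloor\}$ and
split $X$ into at most $2m/t$ intervals of size at most $t$. One of them, $I$,
has $\sum_IV^2\geq Dt/(2m)$. The mean of $\langle V,\ind_I\chi_U\rangle^2$ over
all $U$ equals $\sum_IV^2$. So some atom on $I$ has inner product at least
$\sqrt{Dt/(2m)}\geq t$ with $V$. Subtracting it lowers $D$ by at least
$\sqrt{Dt/(2m)}$.

When $t=m$, this lowers $\sqrt D$ by at least $1/3$, which can happen at most
$3\|V\|$ times. When $t<m$, we have $D<2m^2$, and $D$ falls by at least
$t\geq D/(4m)$. This can happen $O(nm)$ times. At the end,
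$\sum_y|V(y)|\leq D<2m$, and we finish with indicators of single points.
\end{proof}

\subsection{Random slabs}

Call a subset of a cube \emph{clean} if its affine hull contains no other point
of that cube. Single points are clean. For a clean set, some affine function
vanishes on the set and nowhere else on the cube. We use the following result
\cite{Odl88}.

\begin{theorem}[Odlyzko]\label{thm:odlyzko}
Let $v_1,\ldots,v_t$ be independent and uniform in $\{\pm1\}^m$, where
$t\leq m-10m/\ln m$. The probability that their real linear span contains a
vector of $\{\pm1\}^m$ other than $\pm v_1,\ldots,\pm v_t$ is
$4\binom t3(3/4)^m+O((7/10)^m)$, uniformly in $t$.
\end{theorem}

Let $n-O(n^{3/4})\leq n'\leq n$, and put $\nu=\lfloor n-20n/\ln n\rfloor$. Let
$\mu$ be a power of two with $2^{\sqrt n/2}\leq\mu\leq2^{n'}$, and put
$Z=2^{n'}/\mu$. Call $X\subseteq\{0,1\}^{n'}$ \emph{regular} if
$\bigl||X|-\mu\bigr|\leq\mu/n$ and all but a proportion at most $n^{-2}$ of its
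$\nu$-element subsets are clean.

\begin{lemma}\label{lem:slabs}
Let $w_0,\ldots,w_{n'}$ be independent and uniform in $[0,1)$, and put
$\phi(y)=w_0+\sum_iw_iy_i$. For an integer $t$, let $X_t$ be the set of
$y\in\{0,1\}^{n'}$ for which $\phi(y)-t/Z$ has fractional part less than
$1/Z$. Then $\E|X_t|^2\leq2\mu^2$, and $X_t$ is regular with probability at
least $1-n^{-10}$.
\end{lemma}

\begin{proof}
Write $X=X_t$. If $y^1,\ldots,y^i$ are affinely independent, then
$w\mapsto(\phi(y^1),\ldots,\phi(y^i))$, taken modulo one, is a surjective
homomorphism of tori. These points therefore all lie in $X$ with probability
$Z^{-i}$. In particular, $|X|$ has mean $\mu$ and variance at most $\mu$. This
proves the first assertion, and shows that the size condition fails with
probability at most $n^2/\mu$.

Let $i\leq\nu$. For independent uniform points $y^1,\ldots,y^i$, apply
Theorem~\ref{thm:odlyzko} to the vectors
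$\pm(1,2y^j-(1,\ldots,1))\in\{\pm1\}^{n'+1}$, with independent random signs.
It follows that $\{y^1,\ldots,y^i\}$ fails to be clean with probability at most
$\delta=O(n^3(3/4)^{n'})$. Let $U_i$ count the sequences of $i$ points of $X$
that are affinely independent and not clean. Then $\E U_i\leq\delta\mu^i$.

If a sequence of $\nu$ distinct cube points is not clean, its shortest initial
segment that is not clean is affinely independent. When the size condition
holds, $X$ has at least $(1-2/n)^i\mu^i$ sequences of $i$ distinct points. The
proportion of $\nu$-subsets that are not clean is then
$O(\sum_iU_i/\mu^i)$. This bound has expectation $O(n\delta)$, and Markov's
inequality completes the proof.
\end{proof}

\subsection{Sharing ramps along hyperplanes}

\begin{proposition}\label{prop:large}
For $2^{\sqrt n}\leq K\leq2^n$, every Boolean function on $\cube$ has an affine
representation of some rank $(a,a')$, with $a,a'\leq K$, such that
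\[
 |\calP|\leq(1+O(1/\lambda))\Phi(n,K),\qquad
 |\calN|=O(\Phi(n,K)/\lambda).
\]
\end{proposition}

\begin{proof}
Let $b$, $Q$, and $U$ be the least powers of two that are at least $n^{1/3}$,
$n^{3/4}$, and $n^2$, respectively. Put
\[
 H=b^32^b,\qquad L=\lceil Q/(bS_0)\rceil,\qquad n'=n-2(Q-1)-\log_2(HU).
\]
Let $\mu$ be the largest power of two not exceeding
$\min\{K/(nH),2^{n'}\}$. Let $r$ be the largest integer with
$2^{b+1}(H+1)^r\leq\mu$, so that there are at most $\mu$ ramps. Then
\[
 n^{1/3}\leq L\leq n/S,\qquad r\leq n^{2/3},\qquad
 rb=(1-O(n^{-1/6}))\log_2K.
\]
The domain $F$ of Lemma~\ref{lem:random} has at most $nLSH$ points. Put
\[
 G=\frac{LSH\mu}\nu,\qquad
 a=\Bigl\lceil\Bigl(\frac12+\frac1\lambda\Bigr)G\Bigr\rceil,\qquad
 a'=\Bigl\lceil\frac{2G}\lambda\Bigr\rceil.
\]
Thus $H\mu/n\leq G\leq K$. We use freely that $H$ and $\mu$ exceed every fixed
power of $n$.

The first two steps show that, if $X$ is regular, every $f$ on $X\times F$ has
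a representation of rank $(a,a')$ with
\begin{equation}\label{eq:regular}
 |\calP|\leq(1+O(1/\lambda))G,\qquad|\calN|=O(G/\lambda).
\end{equation}

\medskip\noindent
\emph{Step 1: bundles.} Apply Lemma~\ref{lem:random} with $Y=X$. In this proof,
a bundle is a labelled function on $F$ together with a clean set of points $y$
at which it is used. For each channel $\kappa$ and ramp $\tau$, the set
$\{y\in X:\tau\in\calR(\varphi_{\kappa,y})\}$ contains each point of $X$
independently with the same probability. Split it at random into groups of size
$\nu$ and fewer than $\nu$ single points. Given the size of the set, each group
is a uniformly random $\nu$-subset of $X$. It fails to be clean with
probability at most $n^{-2}$, and in that case we break it into single points.
By Lemma~\ref{lem:ramps}, the expected number of bundles for one channel is at
most
\[
 \Bigl(1+\frac1n\Bigr)\frac{|X|H}{\nu}\Bigl(1+\sqrt{2r/b^3}\Bigr)+\nu\mu
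 \leq(1+O(n^{-1/6}))\frac{H\mu}\nu.
\]
Put the constants and spikes in one-point bundles; there are at most $G/n$ of
these. If $G_1$ and $G_0$ count the bundles with labels $1$ and $0$, then
$\E(G_1+\lambda G_0)\leq(1+O(\lambda n^{-1/6}))G$. Fix an outcome with
\[
 G_1\leq(1+1/\lambda)G,\qquad G_0\leq2G/\lambda.
\]

\medskip\noindent
\emph{Step 2: cancellation.} Let bundle $i$ have function $\beta_i$ and set
$C_i$. Choose an affine $g_i$ that vanishes on $C_i$ and nowhere else on $X$,
and replace the bundle by $\beta_i(z)+B\epsilon_ig_i(y)$, where
$\epsilon_i=\pm1$ and $B$ is large. At a point $y$, the bundles through $y$
reproduce the representation of $f(y,\cdot)$. Every other function is either
\emph{high} or \emph{low} there, meaning above or below all the values of that
representation.

Consider the bundles with label $j\in\{0,1\}$. Let $m_y$ of them pass through
$y$, so that $m_y=O(n^2H)$. The number that are high at $y$ is
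\[
 W(y)=\frac12\Bigl(G_j-m_y+\sum_i\epsilon_i\operatorname{sgn}g_i(y)\Bigr),
\]
where $\operatorname{sgn}0=0$. For independent random signs, the inner sum has
mean square at most $G_j$. So we can choose the signs to make the
integer-valued function $V=W-\lfloor G_j/2\rfloor$ satisfy
$\|V\|=O((n^2H+\sqrt G)\sqrt\mu)$. Lemma~\ref{lem:cancel} supplies
\[
 J=O\bigl(n^3(\mu+n^2H\sqrt\mu+\sqrt{G\mu})\bigr)\leq G/n
\]
affine functions of $y$. Multiply them by $B$ and add them to the list with
label $j$. The number of high functions in that list is now independent of $y$,
and lies between $\lfloor G_j/2\rfloor$ and $G_j/2+G/n$.

Since $a_0,a_0'\leq2SH\leq G/n$, this number is at most $a-a_0$ for $j=1$, and
at most $a'-a_0'$ for $j=0$. Append large constants to attain these two values
exactly. We obtain a representation of rank $(a,a')$ with
$|\calP|\leq a+G_1/2+G/n+1$ and $|\calN|\leq a'+G_0/2+G/n+1$. This proves
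\eqref{eq:regular}.

\medskip\noindent
\emph{Step 3: partitioning the cube.} Write the cube as
\[
 \{0,1\}^{n'}\times I_U\times I_H\times\{0,1\}^{Q-1}\times\{0,1\}^{Q-1}.
\]
With $\phi$ as in Lemma~\ref{lem:slabs}, partition the product of the first two
factors into the slabs
\[
 t/Z\leq\phi(y)+u<(t+1)/Z,\qquad 0\leq t<(U+n)Z.
\]
The projection $(y,u)\mapsto y$ embeds slab $t$ in $X_t$. Partition the last
two factors into Hamming balls. Split each ball of the first of these factors
into $\lceil Q/r\rceil$ sets of size at most $r$. Each resulting part of the
cube embeds in some $X_t\times F$, and the number of parts is at most
\[
 (U+n)Z\Bigl\lceil\frac Qr\Bigr\rceil\Bigl(\frac{2^{Q-1}}Q\Bigr)^2
 =(1+O(n^{-1/12}))\frac{2^n}{\mu HrQ}.
\]
Use \eqref{eq:regular} when $X_t$ is regular, and \eqref{eq:trivial} otherwise.
The latter adds at most $|X_t||F|$ to the bound on $|\calP|$. By
Lemma~\ref{lem:slabs} and the Cauchy--Schwarz inequality, this extra cost has
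expectation $O(n^{-5}\mu|F|)=O(n^{-3}G)$ per part. Fix $\phi$ for which the
total extra cost is at most its mean, and apply Lemma~\ref{lem:glue}. The
result follows, since
\[
 \frac{2^n}{\mu HrQ}\,G=\frac{2^nLS}{\nu rQ}
 =(1+O(1/\lambda))\frac{2^n}{nrb}=(1+O(1/\lambda))\Phi(n,K).
 \qedhere
\]
\end{proof}

\section{The asymptotic formula}
\label{sec:formula}

\begin{theorem}[Universal upper bound]\label{thm:upper}
For every Boolean function $f$ on $\cube$ and every $k\geq1$,
\[
 \kNN(f)\leq(1+O(\eps))\max\{k,\Phi(n,k)\},
\]
with an absolute implicit constant.
\end{theorem}

\begin{proof}
Suppose first that $k\leq2^n/n^3$, and put $K=\lceil k/2\rceil$. Apply
Proposition~\ref{prop:moderate} or Proposition~\ref{prop:large} on two opposite
facets of the cube, and raise the ranks to $(K,K)$. The total size is at most
\[
 2(1+O(\eps))\Phi(n-1,K)+4K=(1+O(\eps))\Phi(n,k).
\]
Now use Lemma~\ref{lem:prototypes} with $t=1$ and $m_0=k-(2K-1)\in\{0,1\}$.

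Suppose instead that $k>2^n/n^3$. Put $t=\lceil\log_2n\rceil$,
$K=\lfloor2^n/n^6\rfloor$, and $m=2^{n-t-1}/n^2$. Then
$\Phi(n-t-1,K)=(1+O(1/\lambda))m$ and $K=O(m/n)$. Fix the first $t$
coordinates, and split the resulting subcube into two facets. On one, apply
Proposition~\ref{prop:large} to $f$. On the other, apply it to $1-f$ and
interchange the lists. Raise both ranks to $(K,K)$ and glue. Each of the two
resulting lists has length at most $h_0$, for an integer
$h_0=(1+O(1/\lambda))m$.

Append very negative constants to give all $2^{t+1}$ lists the same length
$h=\max\{h_0,\lceil k/2^{t+1}\rceil\}$. Write $k-(2K-1)=2hj+m_0$ with
$0\leq m_0<2h$. Then $0\leq j<2^t$, so Lemma~\ref{lem:prototypes} gives
\[
 \kNN(f)\leq(2^t+1)2h\leq(1+O(1/\lambda))\max\{k,2^n/n^2\}.
\]
If $k\leq2^n$, then $2^n/n^2\leq(1+O(\eps))\Phi(n,k)$. If $k>2^n$, the maximum
is $k$. The theorem follows in either case.
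\end{proof}

\begin{corollary}\label{cor:formula}
For almost every Boolean function $f$ on $\cube$,
\[
 \NN(f)=(1+O(\eps))\frac{2^n}{n\log_2n},\qquad
 \min_k\kNN(f)=(1+O(\eps))\frac{2^n}{n^2}.
\]
The maxima of these two quantities over all $f$ satisfy the same formulas.
\end{corollary}

\begin{proof}
The first formula is the case $k=1$ of Theorems~\ref{thm:lower}
and~\ref{thm:upper}. For the second, note that
$\max\{k,\Phi(n,k)\}\geq2^n/(n(n+\log_2n))$ for every $k$, and take
$k=\lfloor2^n/n^2\rfloor$ in the upper bound.
\end{proof}

The two theorems also measure the benefit of voting for a typical function.
Using $n^{o(1)}$ neighbours saves only a factor $1+o(1)$. Using
$\lfloor n^c\rfloor$ neighbours, for fixed $c>0$, divides the number of
prototypes by $1+c+o(1)$.

\section{Open problems}
\label{sec:open}

\paragraph{The second term.}
Our bounds show that the largest value of $\NN(f)$ is
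$2^n/(n(\log_2n+O(\log\log n)))$. They do not determine the sign or the order
of the correction in the denominator.

\paragraph{Precision.}
The constructions use several widely separated scales, and we have not bounded
the number of bits in a coordinate. Counting shows that about $\log_2(kn)$ bits
per coordinate are necessary for representations of size $(1+o(1))\Phi(n,k)$.
We do not know whether $O(\log(kn))$ bits suffice.

\paragraph{Boolean prototypes.}
Our prototypes are real. When they must lie in the cube, Anthony \cite{Ant26}
asks for the largest constant $c$ such that almost every function needs
$(c-o(1))2^n$ prototypes for all $k$. That question remains open.

\end{document}
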